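\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CoSp}{CoSperner}
\def\C{\mathfrak{C}}
\def\qed{\hfill$\square$\medskip}

\title{The image of a pencil of commuting matrices and an application to the weak Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the lower bound of Harima and Watanabe for the rank of $M+\lambda J$, where $J$ is a nilpotent matrix and $M$ commutes with $J$. It rests on the fact that the image of $M+\lambda J$ contains $M^k(\ker J^k)$ for all $k$ and $\lambda$. Their criterion for the weak Lefschetz property of an Artinian algebra follows, together with a bound for the number of exceptional values of $\lambda$.
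\end{abstract}

\tableofcontents

\section{Introduction}

Let $A=\bigoplus_{i=0}^c A_i$ be a graded Artinian algebra over a field $K$, and let $y,z$ be linear forms of $A$. For $a\in A$ we write $\times a$ for multiplication by $a$. The weak Lefschetz property asks for a linear form whose multiplication map has the largest rank allowed by the Hilbert function, namely the CoSperner number of $A$ (see Definition~\ref{def_wlp}). A form $z$ whose Jordan decomposition is easy to find will often fall short of this rank. One would then like to know how much is gained by passing to $y+\lambda z$.

Harima and Watanabe~\cite{HW08} estimated the gain as follows. Let $f_1>\cdots>f_s$ be the distinct sizes of the Jordan blocks of $\times z$, and let $G_i$ be a matrix for $\times y$ on the central simple module
\[
U_i=\frac{(0:z^{f_i})+(z)}{(0:z^{f_i-1})+(z)}.
\]
Their main theorem \cite[Theorem~21]{HW08} says that, for most $\lambda\in K$,
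\begin{equation}\label{bound}
\rank\bigl(\times(y+\lambda z)\bigr)\ \geq\ \rank(\times z)+\sum_{i=1}^s\rank G_i^{f_i}.
\end{equation}
Hence $y+\lambda z$ is a weak Lefschetz element if the right side equals the CoSperner number.

Their proof has three stages. First they determine the block shape of the matrices commuting with $\times z$ \cite[Lemma~1, Proposition~8]{HW08}. Next they prove (\ref{bound}) for the form ring $\Gr_{(z)}(A)$, by block elimination and induction on $s$ \cite[Proposition~16]{HW08}. Finally they compare $A$ with its form ring \cite[Proposition~20]{HW08}. The last stage depends on \cite[Proposition~3.3]{HW07a}, which is proved with initial submodules and Fitting ideals over a polynomial ring in two variables. The related theorems on the strong Lefschetz property in \cite{HW07a} and \cite{HW07b} also pass through the form ring. We know of no earlier proof of (\ref{bound}) that avoids it.

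In this paper we prove (\ref{bound}) without any of these three stages. If $z^ka=0$, then
\[
y^ka=\bigl(y^k-(-\lambda z)^k\bigr)a\ \in\ (y+\lambda z).
\]
So the ideal $(y+\lambda z)$ contains the ideals $y^k(0:z^k)$, which do not depend on $\lambda$. Modulo their sum, a general $y+\lambda z$ has rank at least that of $z$. The ideal $y^{f_i}(0:z^{f_i})$ maps onto $y^{f_i}U_i$, and this accounts for the term $\rank G_i^{f_i}$.

The argument is written out in Proposition~\ref{key} of Section~3, and the theorem of Harima and Watanabe is Theorem~\ref{main} of Section~4. The only other ingredient is Lemma~\ref{dictionary}, which translates their matrix notation. After the theorem we show that the other main result of \cite{HW08}, the comparison with the form ring, is also a consequence of Proposition~\ref{key}.

The inequality (\ref{bound}) and the modules $U_i$ are due to Harima and Watanabe. The idea of using $M(\ker J)$ to raise the rank in a pencil $M+\lambda J$ is classical. It appears in Flanders~\cite{F62}, and its iteration is the second Wong sequence \cite{W74}, whose relation to maximal rank is explained in \cite[Section~3]{IKQS}. When $M$ and $J$ commute, $M^k(\ker J^k)$ lies in the $k$th term of that sequence. What we add is the use of these particular subspaces to prove (\ref{bound}). No result of the papers just cited is needed for the proofs.

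The field $K$ may have any characteristic, and all vector spaces have finite dimension over $K$. The phrase ``for most $\lambda$'' means for all but finitely many $\lambda$. Statements of \cite{HW08} are numbered as in the arXiv version.

\section{The central simple modules of a nilpotent matrix}

In this section and the next we fix a vector space $V$ and two commuting maps $J,M\in\End(V)$, with $J^p=0$ for some $p\geq1$. We do not require $M$ to be nilpotent.

\subsection{A chain of invariant subspaces}

Put $F_k=\ker J^k+\im J$, so that
\[
\im J=F_0\subset F_1\subset\cdots\subset F_p=V.
\]
Since $M$ commutes with $J$, it preserves $\ker J^k$ and $\im J$. It therefore induces a map $M_k$ on the quotient
\[
Q_k=F_k/F_{k-1},\qquad k=1,\ldots,p.
\]
The non-zero $Q_k$ are the central simple modules. Note that $\ker J^k$ maps onto $Q_k$.

\subsection{The diagonal blocks of a commuting matrix}\label{blocks}

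Let $n_1\geq\cdots\geq n_r$ be the sizes of the Jordan blocks of $J$, and let $f_1>\cdots>f_s$ be the distinct numbers among them. Choose a Jordan basis
\[
J^ke_j\quad(1\leq j\leq r,\ 0\leq k<n_j),\qquad J^{n_j}e_j=0,
\]
and order it first by $k$ and then by $j$. As in \cite{HW08}, the row of a matrix that belongs to a basis vector lists the coordinates of its image. The matrix of $J$ is then the Jordan second canonical form of \cite{HW08}, and the matrix of $M$ is the one denoted there by $\widehat M$.

Let $N_{k+1}$ be the diagonal block of this matrix that belongs to the vectors $J^ke_j$ with $k$ fixed. Let $G_i$ be the diagonal block of $N_1$ that belongs to the vectors $e_j$ with $n_j=f_i$.

\begin{lemma}\label{dictionary}
We have $Q_k=0$ unless $k$ is one of $f_1,\ldots,f_s$, and $G_i$ is a matrix for $M_{f_i}$. In particular
\[
\sum_{i=1}^s\rank G_i^{f_i}=\sum_{k=1}^p\rank\,(M_k)^k.
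\]
\end{lemma}

{\em Proof.} The space $\im J$ is spanned by the basis vectors other than $e_1,\ldots,e_r$, and $F_k$ is spanned by these and the $e_j$ with $n_j\leq k$. Hence the classes of the $e_j$ with $n_j=k$ form a basis of $Q_k$. For such a $j$, the class of $Me_j$ in $Q_k$ is given by its coordinates along the $e_l$ with $n_l=k$. When $k=f_i$, these coordinates form the corresponding row of $G_i$. \qed

\begin{remark}{\rm
The same chain gives the known structure theorem \cite[Theorem~6]{HW08} for the algebra $\C(J)$ of all maps commuting with $J$ (see also \cite{B03}). We shall not use it, but the standard argument is brief. Consider the algebra homomorphism
\[
\Phi:\C(J)\longrightarrow\prod_{i=1}^s\End(Q_{f_i}),\qquad X\mapsto(X_{f_1},\ldots,X_{f_s}).
\]
It is surjective, since for any choice of $v_j\in\ker J^{n_j}$ the rule $J^ke_j\mapsto J^kv_j$ defines an element of $\C(J)$. Its kernel $\rho$ satisfies $\rho F_k\subset F_{k-1}$. Thus $\rho^pV\subset JV$, and $\rho^{p^2}V\subset J^pV=0$. Being a nilpotent ideal with semisimple quotient, $\rho$ is the Jacobson radical of $\C(J)$.
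}\end{remark}

\section{The rank of a pencil of commuting matrices}

Define two subspaces of $V$ by
\begin{equation}\label{def_L}
W=\sum_{k=1}^pM^k(\ker J^k),\qquad L=W+\im J.
\end{equation}

\begin{proposition}\label{key}
With this notation the following hold.
\begin{enumerate}
\item[$(i)$] $\dim L\geq\rank J+\sum_{k=1}^p\rank\,(M_k)^k$.
\item[$(ii)$] $\rank(M+\lambda J)\geq\dim L$ for all non-zero $\lambda\in K$, with at most $\rank J$ exceptions.
\end{enumerate}
\end{proposition}

{\em Proof.} $(i)$ The space $L\cap F_k$ contains $M^k(\ker J^k)$, whose image in $Q_k$ is $(M_k)^kQ_k$. Hence
\[
\dim(L\cap F_k)-\dim(L\cap F_{k-1})\geq\rank\,(M_k)^k.
\]
Add these inequalities for $k=1,\ldots,p$, and note that $L\cap F_p=L$ and $L\cap F_0=\im J$.

$(ii)$ If $J^kv=0$, then, since $M$ and $J$ commute,
\[
M^kv=\bigl(M^k-(-\lambda J)^k\bigr)v=(M+\lambda J)\sum_{j=0}^{k-1}M^{k-1-j}(-\lambda J)^jv.
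\]
Thus $W\subset\im(M+\lambda J)$ for every $\lambda$. Extend a basis $w_1,\ldots,w_a$ of $W$ to a basis of $L$ by vectors $Ju_1,\ldots,Ju_b$. Then $b\leq\rank J$, and the vectors
\[
w_1,\ \ldots,\ w_a,\quad(J+tM)u_1,\ \ldots,\ (J+tM)u_b
\]
are independent for $t=0$. So some maximal minor of their coordinate matrix is a non-zero polynomial in $t$, of degree at most $b$. If $t=\lambda^{-1}$ is not one of its roots, these $a+b=\dim L$ vectors are independent, and all of them lie in $\im(M+\lambda J)$. \qed

\section{Application to the weak Lefschetz property}

We recall the two notions that occur in the theorem.

\begin{definition}\label{def_wlp}{\rm
Let $A=\bigoplus_{i=0}^cA_i$ be a graded Artinian $K$-algebra with $A_0=K$.
\begin{itemize}
\item A linear form $g$ is a {\bf weak Lefschetz element} if each of the maps $\times g:A_i\to A_{i+1}$ is injective or surjective. If such a form exists, $A$ has the {\bf weak Lefschetz property}.
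\item The {\bf CoSperner number} of $A$ is
\[
\CoSp(A)=\sum_{i=0}^{c-1}\min\{\dim A_i,\dim A_{i+1}\}.
\]
\end{itemize}
}\end{definition}

\begin{theorem}[Harima and Watanabe]\label{main}
Let $A$ be a graded Artinian $K$-algebra and let $y,z\in A_1$. Put $J=\times z$ and $M=\times y$, let $f_i$ and $G_i$ be as in Section~\ref{blocks}, and set
\[
d=\rank G_1^{f_1}+\cdots+\rank G_s^{f_s}+\rank J.
\]
Then for all non-zero $\lambda\in K$, with at most $\rank J$ exceptions, we have:
\begin{enumerate}
\item[$(i)$] $d\leq\rank(M+\lambda J)$.
\item[$(ii)$] If $d=\CoSp(A)$, then $y+\lambda z$ is a weak Lefschetz element of $A$.
\end{enumerate}
In particular, if $K$ is infinite and $d=\CoSp(A)$, then $A$ has the weak Lefschetz property.
\end{theorem}

{\em Proof.} $(i)$ The maps $J$ and $M$ commute and $J$ is nilpotent, so this is Proposition~\ref{key} combined with Lemma~\ref{dictionary}.

$(ii)$ Take $\lambda$ as in $(i)$ and put $g=y+\lambda z$. Since $g$ is homogeneous of degree one,
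\[
d\leq\rank(\times g)=\sum_{i=0}^{c-1}\rank(\times g:A_i\to A_{i+1})\leq\CoSp(A).
\]
If the two ends are equal, then the $i$th summand equals $\min\{\dim A_i,\dim A_{i+1}\}$ for every $i$. \qed

\begin{remark}\label{ideal}{\rm
For $V=A$ the space $L$ is the ideal
\[
L=(z)+\sum_{k\geq1}y^k(0:z^k).
\]
By Proposition~\ref{key}~$(ii)$, the theorem and its proof remain valid with $\dim L$ in place of $d$.
}\end{remark}

The proof of the main theorem is now complete. We return to the setting of Section~2 in order to recover \cite[Proposition~20]{HW08}. Identify maps with their matrices in the basis of Section~\ref{blocks}, and let $M^\dagger$ be the block diagonal matrix with blocks $N_1,N_2,\ldots$. It turns out that $\dim L$ is exactly the rank that Harima and Watanabe obtain by passing to the form module.

\begin{proposition}\label{form}
The matrix $M^\dagger$ commutes with $J$, and
\[
\rank(M^\dagger+\lambda J)=\dim L\qquad\mbox{for every }\lambda\neq0.
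\]
Consequently $\rank(M^\dagger+\lambda J)\leq\rank(M+\lambda J)$ for most $\lambda\in K$.
\end{proposition}

{\em Proof.} Let $\Gr(V)=\bigoplus_{k=0}^{p-1}J^kV/J^{k+1}V$. For $v\in V$ and $0\leq k\leq p$, write $[v]_k$ for the class of $J^kv$ modulo $J^{k+1}V$. Then $[v]_k=0$ if and only if $v\in F_k$. The maps $M$ and $J$ induce the commuting maps
\[
[v]_k\mapsto[Mv]_k,\qquad[v]_k\mapsto[v]_{k+1}\qquad(0\leq k<p)
\]
on $\Gr(V)$. Their matrices in the basis $\{[e_j]_k\mid k<n_j\}$ are $M^\dagger$ and $J$, which proves the first assertion.

The cokernel $C$ of $M^\dagger+\lambda J$ is the quotient of $\Gr(V)$ by the relations $[Mv]_k+\lambda[v]_{k+1}=0$. So in $C$ we have
\[
[v]_k=(-\lambda)^{-k}[M^kv]_0.
\]
Hence $v\mapsto[v]_0$ maps $V$ onto $C$. This map kills $\im J$ and each $M^k(\ker J^k)$, so $\dim C\leq\dim V/L$. Conversely, since $M^kF_k\subset L$ for $0\leq k\leq p$, the rule
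\[
[v]_k\mapsto(-\lambda)^{-k}M^kv+L
\]
is a well-defined surjection $\Gr(V)\to V/L$. It kills the relations, so $\dim C\geq\dim V/L$. This proves the formula for the rank, and the last assertion follows from Proposition~\ref{key}~$(ii)$. \qed

\section{Examples}

The two examples below show that either inequality of Proposition~\ref{key} can be strict. In both of them $K$ is infinite, $J=\times z$ and $M=\times y$.

\begin{example}{\rm
Let $A=K[y,z]/(y^3,y^2z,z^2)$. The Hilbert function is $(1,2,2)$, so $\CoSp(A)=3$. The Jordan chains of $J$ are $(1,z)$, $(y,yz)$ and $(y^2)$. Thus $f_1=2$, $f_2=1$, and
\[
G_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad G_2=(0).
\]
We find $d=0+0+2=2$, so Theorem~\ref{main}~$(ii)$ does not apply to this pair $y,z$. On the other hand $L=(z,y^2)$ has dimension $3$. By Remark~\ref{ideal}, $y+\lambda z$ is a weak Lefschetz element for most $\lambda$.
}\end{example}

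\begin{example}{\rm
Let $A=K[x,y,z]/(x^2,y^2-xz,z^2)$, with the basis
\[
1,\quad x,\ y,\ z,\quad xy,\ xz,\ yz,\quad xyz.
\]
Here $0:z=(z)$ and $y^2\in(z)$, so $L=(z)$ has dimension $4$. For $g=y+\lambda z$ the products
\[
gx=xy+\lambda xz,\qquad gy=xz+\lambda yz,\qquad gz=yz
\]
form a basis of $A_2$. Moreover $g\neq0$ and $g\cdot xz=xyz$. Hence $\rank(M+\lambda J)=5$ for every $\lambda$.
}\end{example}

\end{document}
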